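\documentclass[10pt, a4paper]{article}
\usepackage{titlesec}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\Hb}{\mathcal{H}(b)}
\newcommand{\HB}{\mathcal{H}(B)}
\newcommand{\Tp}{T_{\conj{\varphi}}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\titleformat{\section}
{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}
[runin]{\bfseries}{\thesubsection}{0.5em}{}

\begin{document}
\title{\textbf{Density of Taylor series of bounded $r$-variation in de Branges-Rovnyak spaces}}
\author{Claude}
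\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that functions whose Taylor series converge uniformly in $r$-variation for all $r>2$ are dense in every de Branges-Rovnyak space, scalar or vector-valued, and that this fails for $r=2$. The approximants satisfy explicit estimates and do not depend on the symbol of the space.
\end{abstract}

\section{Introduction}

Let $\D$ be the unit disk, $\T$ its boundary and $m$ the normalized Lebesgue measure on $\T$. We write $H^p$ for the Hardy spaces, $\A$ for the disc algebra, and $\U\subset\A$ for the space of functions whose Taylor series converge uniformly on $\conj{\D}$. The Toeplitz operator with symbol $\psi\in L^\infty(\T)$ is $T_\psi f=P_+\psi f$, where $P_+$ projects $L^2(\T)$ orthogonally onto $H^2$. Each $b$ in the closed unit ball of $H^\infty$ determines a \textit{de Branges-Rovnyak space}
$$\Hb=(1-T_bT_b^*)^{1/2}H^2,$$
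which carries the range norm $\|\cdot\|_b$. For an inner function $\theta$ this is the model space $H^2\ominus\theta H^2$.

Aleksandrov \cite{aleksandrov} proved that $\A\cap\Hb$ is dense in $\Hb$ when $b$ is inner, and Aleman and Malman \cite{am1} extended this to all extreme points of the ball. For the remaining $b$ the polynomials are dense \cite{sarason}. The theorem was later carried over to scalar-valued spaces with a contractive backward shift \cite{am2}. The strongest regularity result valid for all $b$ that we know of is due to Limani and Malman \cite{lm-abstract}. They used a theorem of Vinogradov \cite{vinogradov} to replace $\A$ by $\U$ in model spaces, and pointed out that the same can be done in the spaces of \cite{am2}. On the other hand, a model space may contain no non-zero function from the Wiener algebra (see \cite{lm-abstract}), and no prescribed modulus of continuity is available for all $b$ \cite{malman-cyclic}. The symbols for which smooth functions are dense are described in \cite{lm-smooth,malman-kr}.

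There is a natural scale between absolute and uniform convergence, and we shall find the exact point on it at which density is lost. For $f\in L^2(\T)$ and a finite interval $I\subset\mathbb{Z}$ put $S_If(\z)=\sum_{n\in I}\widehat f(n)\z^n$. For $1\le r<\infty$, the \textit{$r$-variation} of the Fourier series of $f$ is
$$V_rf(\z)=\sup\Big(\sum_j|S_{I_j}f(\z)|^r\Big)^{1/r},$$
the supremum being taken over finite families of disjoint intervals $I_j$. Set $\|f\|_{V_r}=\sup_{\z\in\T}V_rf(\z)$ and $R_Nf=\sum_{n\ge N}\widehat f(n)z^n$, and define
$$\U_r=\Big\{f\in H^2:\lim_{N\to\infty}\|R_Nf\|_{V_r}=0\Big\}.$$
Then $\U_1$ is the Wiener algebra, and $\U_r\subset\U_s\subset\U$ for $r<s$. Even the union of these classes is smaller than $\U$. For instance, the series with coefficients $(-2)^{-j}/\log(j+2)$ for $2^j\le n<2^{j+1}$ converges uniformly, but all its variations at $\z=1$ are infinite.

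\begin{thm}\label{main}
\begin{enumerate}[(i)]
\item For every $b$ in the closed unit ball of $H^\infty$, the set $\Hb\cap\bigcap_{r>2}\U_r$ is dense in $\Hb$.
\item There is a singular inner function $\theta$ such that $\int_\T V_2f\,dm=\infty$ for every non-zero $f\in\hil(\theta)$. In particular, $\U_2\cap\hil(\theta)=\{0\}$.
\end{enumerate}
\end{thm}

\noindent Thus $\U_r\cap\Hb$ is dense in $\Hb$ for all $b$ if and only if $r>2$. The failure for $r<2$ can also be deduced from the existence of singular inner functions which are cyclic in the spaces of power series with coefficients in $\ell^p$, $p>2$ (see \cite{dayanseco}). That argument does not reach $r=2$.

Part (i) comes from a more precise statement, which holds for vector-valued functions too. Let $X,Y$ be separable Hilbert spaces, with norms denoted by $|\cdot|$. A \textit{Schur function} is an analytic function $B$ on $\D$ whose values are contractions from $X$ to $Y$. With $T_B:H^2(X)\to H^2(Y)$ the operator of multiplication by $B$, the space $\HB\subset H^2(Y)$ is defined as above, and so are $V_r$ and $\U_r$ for $Y$-valued functions.

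\begin{thm}\label{smoothing}
Let $f\in H^2(Y)$. For each $\eps\in(0,1)$ there is a scalar outer function $\varphi$, with $\|\varphi\|_\infty\le1$ and $\|1-\varphi\|_2^2\le\eps$, such that the functions $f_\eps=\Tp f$ have the following properties.
\begin{enumerate}[(i)]
\item For all $r>2$ and $N\ge0$,
\begin{equation}\label{rate}
\|R_Nf_\eps\|_{V_r}\le C_r\,\eps^{-1/2}\,\|R_Nf\|_2\,\log\frac{e\|f\|_2}{\|R_Nf\|_2},
\end{equation}
where $C_r$ depends only on $r$, and the right side is read as $0$ if $R_Nf=0$. In particular, $f_\eps\in\bigcap_{r>2}\U_r$.
\item If $B$ is any Schur function with $f\in\HB$, then $f_\eps\in\HB$, $\|f_\eps\|_B\le\|f\|_B$, and $\|f_\eps-f\|_B\to0$ as $\eps\to0$.
\end{enumerate}
If $f$ is bounded, we can also achieve $\|f_\eps\|_\infty\le\|f\|_\infty$, provided that $\eps^{-1/2}$ is replaced by $\eps^{-1}$ in \eqref{rate}.
\end{thm}

\noindent One family of approximants therefore serves in all the spaces that contain $f$. Up to a logarithm, their Taylor series converge uniformly as fast as that of $f$ converges in the mean. To our knowledge, both features are new even for scalar model spaces and with the supremum norm in place of $\|\cdot\|_{V_r}$. The power $\eps^{-1/2}$ is best possible.

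Several ideas in the proof have earlier sources. Co-analytic Toeplitz operators were used for approximation, under additional assumptions on $b$, in \cite{constr,lm-smooth}. Regularizing an arbitrary function by an outer multiplier is the theme of Wolff's paper \cite{wolff}. The passage from a weak type estimate on a dual space to the existence of well-behaved Fourier series goes back to Vinogradov \cite{vinogradov} and to Kislyakov's correction theorems (see \cite{kislyakov}). The one deep result we use is the variational Carleson theorem of \cite{osttw}, in the form given in \cite{ddu}. Section 2 collects the tools and Section 3 contains the proofs of the two theorems. The function $\varphi$ is found by a minimax argument, and we have no formula for it.

\section{Preliminaries}

Throughout, $\langle\cdot,\cdot\rangle$ is the inner product of the relevant Hilbert space, and a polynomial is analytic unless we call it trigonometric.

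\subsection{Toeplitz operators on $\HB$.} The proof of the following estimate is an operator-valued version of the description of the norm in \cite[Proposition 2]{am1}; see also \cite{am2}.

\begin{prop}\label{toeplitz}
For each $f\in\HB$ there is a function $w\ge0$ on $\T$ with $\int_\T w\,dm=\|f\|_B^2$ such that, for every scalar $\psi\in H^\infty$, we have $T_{\conj\psi}f\in\HB$ and
$$\|T_{\conj\psi}f\|_B^2\le\int_\T|\psi|^2w\,dm.$$
\end{prop}

\begin{proof}
Put $\Delta=(1-B^*B)^{1/2}$ on $\T$. The map $Wh=(Bh,\Delta h)$ is an isometry from $H^2(X)$ into $H^2(Y)\oplus L^2(\T,X)$. Let $\mathcal{N}$ be the orthogonal complement of its range, and define $P:\mathcal{N}\to H^2(Y)$ by $P(f,g)=f$. Then $P^*f=(1-WW^*)(f,0)$, so $PP^*=1-T_BT_B^*$. By the polar decomposition, $\HB$ is the range of $P$ and
$$\|f\|_B^2=\min\big\{\|f\|_2^2+\|g\|_2^2:(f,g)\in\mathcal{N}\big\}.$$
Take the minimizing $g$ and set $w=|f|^2+|g|^2$. For $h\in H^2(X)$,
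$$\big\langle(T_{\conj\psi}f,\conj\psi g),Wh\big\rangle=\big\langle(f,g),W(\psi h)\big\rangle=0.$$
Hence $(T_{\conj\psi}f,\conj\psi g)\in\mathcal{N}$, and the estimate follows.
\end{proof}

\subsection{A weak type estimate.} Fix $r>2$. In this subsection the constants implied by $\lesssim$ depend only on $r$. For a Schwartz function $F$ on $\R$, written as $F(x)=\int\widehat F(\xi)e^{ix\xi}d\xi$, let
$$\mathcal{C}_rF(x)=\sup_{n,\ \xi_0<\dots<\xi_n}\Big(\sum_{j=1}^n\Big|\int_{\xi_{j-1}}^{\xi_j}\widehat F(\xi)e^{ix\xi}d\xi\Big|^r\Big)^{1/r}.$$
We need the case $p=2$ of the main theorem of Di Plinio, Do and Uraltsev \cite{ddu}.

\begin{thm}\label{sparse}
For $F,G\in C_c^\infty(\R)$ there are a countable family of intervals $I$ and pairwise disjoint measurable sets $E_I\subset I$ with $|I|\lesssim|E_I|$ such that
$$\Big|\int_\R G\,\mathcal{C}_rF\,dx\Big|\lesssim\sum_I|I|\Big(\frac1{|I|}\int_I|F|^2dx\Big)^{1/2}\Big(\frac1{|I|}\int_I|G|\,dx\Big).$$
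\end{thm}

Let $\mathcal{D}_r$ be the set of $Y$-valued polynomials $p$ for which there is a probability measure $\mu$ on $\T$ with
\begin{equation}\label{dual}
|\langle q,p\rangle|\le\int_\T V_rq\,d\mu,\qquad q\in C^\infty(\T,Y).
\end{equation}
This set is convex. If $\z\in\T$, the intervals $I_j\subset[0,\infty)$ are disjoint, and $y_j\in Y$ satisfy $\sum_j|y_j|^{r/(r-1)}\le1$, then $p(z)=\sum_jy_j\sum_{n\in I_j}\conj\z^{\,n}z^n$ belongs to $\mathcal{D}_r$, because $\langle q,p\rangle=\sum_j\langle S_{I_j}q(\z),y_j\rangle$. Consequently, for every polynomial $q$,
\begin{equation}\label{norming}
\|q\|_{V_r}=\sup_{p\in\mathcal{D}_r}\Re\langle q,p\rangle.
\end{equation}

The next lemma is a variational and vector-valued counterpart of Vinogradov's theorem. That sparse bounds imply weak type bounds is a known principle (see \cite{ccdo}). We give the details in our setting.

\begin{lemma}\label{weak}
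There is a constant $\kappa_r$, depending only on $r$, such that
$$m(|p|>\lambda)\le\kappa_r/\lambda,\qquad p\in\mathcal{D}_r,\ \lambda>0.$$
\end{lemma}

\begin{proof}
If $k$ is a Fej\'er kernel, then $V_r(k*q)\le k*V_rq$, so $k*p$ satisfies \eqref{dual} with the measure $(k*\mu)\,dm$. The Fej\'er means of $p$ converge uniformly, so we may assume that $d\mu=v\,dm$ with $v$ smooth.

Fix a smooth $\chi$ with $1_{[-\pi,\pi]}\le\chi\le1_{[-2\pi,2\pi]}$ and put $G(x)=\chi(x)v(e^{ix})$. Then $\|G\|_{L^1(\R)}\le4\pi$. Let $M$ be the uncentered Hardy-Littlewood maximal operator on $\R$. Since $G$ is uniformly continuous and compactly supported, $MG$ is continuous and vanishes at infinity. Hence $\Omega=\{MG\ge\lambda\}$ is compact. The weak type inequality for $M$ gives
\begin{equation}\label{maximal}
|\Omega|\lesssim\lambda^{-1},\qquad\int_\R\min(MG,\lambda)^{4/3}dx\lesssim\int_0^\lambda t^{-2/3}dt\lesssim\lambda^{1/3}.
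\end{equation}
Let $O=\T\setminus\{e^{ix}:x\in\Omega\}$, an open set. We claim that
\begin{equation}\label{local}
\int_\T V_rq\,d\mu\lesssim\lambda^{1/4}\|q\|_4
\end{equation}
for every smooth scalar function $q$ supported in $O$.

Fix a Schwartz function $\psi$ with $|\psi|\ge1$ on $[-\pi,\pi]$ and with $\widehat\psi$ supported in $(-\frac12,\frac12)$, and put $F(x)=\psi(x)q(e^{ix})$. Choosing the $\xi_j$ in $\frac12+\mathbb{Z}$, we see that $V_rq(e^{ix})\le\mathcal{C}_rF(x)$ for $|x|\le\pi$. The functions $F_n(x)=\chi(x/n)F(x)$ vanish on $\Omega$ and tend to $F$ in the Schwartz class. In particular $\widehat F_n\to\widehat F$ in $L^1(\R)$, so $\mathcal{C}_rF_n\to\mathcal{C}_rF$ uniformly. Apply Theorem \ref{sparse} to $F_n$ and $G$. The intervals contained in $\Omega$ contribute nothing, and on every other interval the mean of $G$ is at most $\lambda$. Using the sets $E_I$ and then letting $n\to\infty$, we get
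$$\int_\T V_rq\,d\mu\lesssim\int_\R\big(M(|F|^2)\big)^{1/2}\min(MG,\lambda)\,dx.$$
H\"older's inequality, the $L^2$-boundedness of $M$ and \eqref{maximal} bound this by a constant multiple of $\lambda^{1/4}\|F\|_{L^4(\R)}\lesssim\lambda^{1/4}\|q\|_4$. The claim is proved.

Next, let $Y_0$ be the finite-dimensional span of the coefficients of $p$, and let $\gamma$ be a standard complex Gaussian vector in $Y_0$. For $y\in Y_0$ we have $\mathbb{E}|\langle y,\gamma\rangle|^s=c_s|y|^s$, where $c_s$ depends only on $s$. Suppose that $q$ is smooth, $Y_0$-valued and supported in $O$, and put $q_\gamma(\z)=\langle q(\z),\gamma\rangle$. Minkowski's inequality in $\ell^r$ gives $c_1V_rq\le\mathbb{E}\,V_rq_\gamma$, while $\mathbb{E}\|q_\gamma\|_4\le c_4^{1/4}\|q\|_4$. So \eqref{local} holds for such $q$ as well. These functions are dense in $L^4(O,Y_0)$, and therefore \eqref{dual} implies $\int_O|p|^{4/3}dm\lesssim\lambda^{1/3}$. Finally,
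\[m(|p|>\lambda)\le m(\T\setminus O)+\lambda^{-4/3}\int_O|p|^{4/3}dm\lesssim\lambda^{-1}.\qedhere\]
\end{proof}

\subsection{A convex set of outer functions.} For a finite positive measure $\nu$ on $\T$ let
$$H_\nu(z)=\int_\T\frac{\z+z}{\z-z}\,d\nu(\z),$$
and let $\Phi_\nu$ be the set of scalar analytic functions $\varphi$ satisfying
$$(1+\Re H_\nu)|\varphi|^2\le\Re\varphi\quad\text{in }\D.$$
This is a convex subset of the unit ball of $H^\infty$, and it is compact for locally uniform convergence. It contains $1/(1+H_\sigma)$ whenever $\sigma\ge\nu$. Functions of this form are also used as cut-offs in \cite{lm-abstract}. We have $\Phi_\nu\subset\Phi_0$. A non-zero $\varphi\in\Phi_0$ has positive real part, so it is outer. Moreover $|1-\varphi|^2\le1-\Re\varphi$, whence
\begin{equation}\label{close}
\|1-\varphi\|_2^2\le1-\Re\varphi(0),\qquad\varphi\in\Phi_0.
\end{equation}
If $f$ is a polynomial, then $\Tp f$ is a polynomial of no larger degree. It is a real-linear function of finitely many Taylor coefficients of $\varphi$, and so depends continuously on $\varphi\in\Phi_0$.

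\begin{lemma}\label{energy}
If $\varphi\in\Phi_\nu$ and $f$ is a $Y$-valued polynomial, then
$$\int_\T|\Tp f|^2d\nu\le\int_\T|f|^2(1-\Re\varphi)\,dm.$$
\end{lemma}

\begin{proof}
We may assume $\varphi\ne0$, so that $\Re(1/\varphi)\ge1+\Re H_\nu$. For $0<\rho<1$ put $\varphi_\rho(z)=\varphi(\rho z)$ and $g_\rho=T_{\conj{\varphi_\rho}}f$. Then $f=T_{1/\conj{\varphi_\rho}}\,g_\rho$, and so
$$\Re\langle f,g_\rho\rangle=\int_\T|g_\rho|^2\Re\frac1{\varphi_\rho}\,dm\ge\|g_\rho\|_2^2+\int_\T|g_\rho(\z)|^2\Re H_\nu(\rho\z)\,dm(\z).$$
As $\rho\to1$, the polynomials $g_\rho$ tend uniformly to $g=\Tp f$. Thus
$$\int_\T|g|^2d\nu\le\Re\langle f,g\rangle-\|g\|_2^2\le\|f\|_2^2-\Re\langle f,g\rangle,$$
the second step being the inequality $\|f-g\|_2^2\ge0$. It remains to note that $\langle f,g\rangle=\int_\T\varphi|f|^2dm$.
\end{proof}

We shall use Fan's minimax theorem \cite{fan} in the following form. \textit{Let $K$ be a compact convex subset of a Hausdorff topological vector space, let $L$ be a convex set, and let $\Gamma:K\times L\to\R$ be continuous and convex in the first variable and affine in the second. Then $\min_K\sup_L\Gamma=\sup_L\min_K\Gamma$.}

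\section{Proof of the main results}

\subsection{The approximants.} The main step is to show that a single symbol controls countably many polynomials at once, with bounds independent of their degrees.

\begin{lemma}\label{simultaneous}
Let $f_k$ be $Y$-valued polynomials, let $r_k>2$, and let $\eps_k>0$ satisfy $\sum_k\eps_k\le\eta$. For every finite positive measure $\nu$ on $\T$ there is $\varphi\in\Phi_\nu$ such that $1-\Re\varphi(0)\le\nu(\T)+\eta$ and
$$\|\Tp f_k\|_{V_{r_k}}\le5\kappa_{r_k}\eps_k^{-1/2}\|f_k\|_2\quad\text{for all }k.$$
\end{lemma}

\begin{proof}
Denote the right side by $a_k$. Each of the required inequalities defines a closed subset of the compact convex set
$$K=\{\varphi\in\Phi_\nu:1-\Re\varphi(0)\le\nu(\T)+\eta\},$$
which contains $1/(1+H_\nu)$. It is therefore enough to treat finitely many non-zero polynomials $f_1,\dots,f_n$. Let $L$ be the convex set of tuples $(t_1p_1,\dots,t_np_n)$ with $p_k\in\mathcal{D}_{r_k}$, $t_k\ge0$ and $\sum_kt_k=1$, and put
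$$\Gamma\big(\varphi,(t_kp_k)_k\big)=\sum_{k=1}^na_k^{-1}\Re\langle\Tp f_k,t_kp_k\rangle.$$
By \eqref{norming}, $\sup_L\Gamma=\max_ka_k^{-1}\|\Tp f_k\|_{V_{r_k}}$. By the minimax theorem it suffices to find, for given $p_k\in\mathcal{D}_{r_k}$, a function $\varphi\in K$ with $|\langle\Tp f_k,p_k\rangle|\le a_k$ for $1\le k\le n$.

Set $\lambda_k=4\kappa_{r_k}/\eps_k$. Define $u_k=(|p_k|/\lambda_k)^{3/4}$ on the part of $\T$ where $|p_k|>\lambda_k$, and $u_k=0$ elsewhere. Lemma \ref{weak} gives
$$\int_\T u_k\,dm\le\frac{\kappa_{r_k}}{\lambda_k}\Big(1+\int_1^\infty s^{-4/3}ds\Big)=\eps_k.$$
Where $|p_k|>\lambda_k$ we have $|p_k|^2/u_k^2\le\lambda_k^2u_k$. Using Lemma \ref{weak} again,
$$\int_\T\frac{|p_k|^2}{(1+u_k)^2}\,dm\le\int_0^{\lambda_k}2s\,m(|p_k|>s)\,ds+\lambda_k^2\eps_k\le\frac{24\kappa_{r_k}^2}{\eps_k}.$$
Now take $d\sigma=d\nu+\sum_{k\le n}u_k\,dm$ and $\varphi=1/(1+H_\sigma)$. Since $1-\varphi(0)\le\sigma(\T)$, we have $\varphi\in K$. By Fatou's theorem, $|\varphi|\le1/(1+u_k)$ a.e. on $\T$ for each $k$. Hence
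\[|\langle\Tp f_k,p_k\rangle|=|\langle f_k,\varphi p_k\rangle|\le\|f_k\|_2\|\varphi p_k\|_2\le a_k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{smoothing}]
We may assume $\|f\|_2=1$. For $k\ge0$ let $N_k$ be the least $N\ge0$ with $\|R_Nf\|_2\le2^{-k}$, and put $f_k=R_{N_k}f-R_{N_{k+1}}f$. Then $f_k$ is a polynomial of degree less than $N_{k+1}$, $\|f_k\|_2\le2^{-k}$, and $f=\sum_kf_k$ in $H^2(Y)$.

Let $\eta>0$ and a finite positive measure $\nu$ be given. Apply Lemma \ref{simultaneous} to the family indexed by pairs $(j,k)$, $j\ge1$, $k\ge0$, with polynomials $f_k$, exponents $r_j=2+1/j$ and weights $\eta2^{-j}/((k+1)(k+2))$. We obtain $\varphi\in\Phi_\nu$ with $1-\Re\varphi(0)\le\nu(\T)+\eta$ and
\begin{equation}\label{blocks}
\|\Tp f_k\|_{V_{r_j}}\le A_j\,\eta^{-1/2}(k+2)2^{-k},\qquad j\ge1,\ k\ge0,
\end{equation}
where $A_j=5\cdot2^{j/2}\kappa_{r_j}$.

We check that \eqref{blocks} implies \eqref{rate}, with $\eta$ in place of $\eps$. If $R_Nf=0$, then $R_N\Tp f=0$. Otherwise choose $k\ge0$ with $2^{-k-1}<\|R_Nf\|_2\le2^{-k}$. Then $N\ge N_k$, so $R_N\Tp f_l=0$ for $l<k$. The norm $\|\cdot\|_{V_r}$ is not increased by $R_N$, and it is countably subadditive on $L^2$-convergent series. Choosing $j$ with $r_j\le r$, we find
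$$\|R_N\Tp f\|_{V_r}\le\sum_{l\ge k}\|\Tp f_l\|_{V_{r_j}}\le A_j\,\eta^{-1/2}(k+3)2^{1-k}.$$
This is the desired bound, since $2^{-k}<2\|R_Nf\|_2$ and $k\le\log_2(1/\|R_Nf\|_2)$.

Take $\nu=0$ and $\eta=\eps$. Then $\varphi\ne0$, so $\varphi$ is outer, and $\|1-\varphi\|_2^2\le\eps$ by \eqref{close}. We have just proved (i). If $f\in\HB$, Proposition \ref{toeplitz} shows that $f_\eps\in\HB$, $\|f_\eps\|_B\le\|f\|_B$ and
$$\|f-f_\eps\|_B^2\le\int_\T|1-\varphi|^2w\,dm.$$
As $\eps\to0$, the functions $\varphi$ tend to $1$ boundedly and in measure. This gives (ii).

Suppose finally that $f$ is bounded. Put $\delta=\eps/2$ and $\eta=\delta^2$. Let $K$ be the compact convex set of those $\varphi\in\Phi_0$ which satisfy \eqref{blocks} and $1-\Re\varphi(0)\le\delta+\delta^2$. The series $\sum_k\Tp f_k(\z)$ converges uniformly in $(\varphi,\z)\in K\times\T$, so $\varphi\mapsto\Tp f$ is continuous from $K$ into $C(\T,Y)$. Given a probability measure $\mu$, the construction above with $\nu=\delta\mu$ produces some $\varphi\in K\cap\Phi_{\delta\mu}$. Apply Lemma \ref{energy} to $f_0+\dots+f_n$ and let $n\to\infty$. The result is
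$$\int_\T|\Tp f|^2d\mu\le\delta^{-1}(1-\Re\varphi(0))\|f\|_\infty^2\le(1+\delta)\|f\|_\infty^2.$$
The left side is continuous and convex in $\varphi\in K$ and affine in $\mu$. By the minimax theorem, one function $\varphi\in K$ satisfies the final bound for all $\mu$, that is, $\|\Tp f\|_\infty^2\le(1+\delta)\|f\|_\infty^2$. Replace $\varphi$ by $\varphi/(1+\delta)$. The new function lies in $\Phi_0$ and satisfies \eqref{blocks}, $1-\Re\varphi(0)\le2\delta=\eps$ and $\|\Tp f\|_\infty\le\|f\|_\infty$. The other assertions follow as before, now with $\eta^{-1/2}=2/\eps$.
\end{proof}

Part (i) of Theorem \ref{main} is contained in the case $X=Y=\mathbb{C}$. To see that the power of $\eps$ in \eqref{rate} is optimal, let $\eps<1/4$, $a=\sqrt{1-4\eps}$ and $f(z)=\sqrt{1-a^2}/(1-az)$, so that $\|f\|_2=1$. If $\|1-\varphi\|_2^2\le\eps$, then $|1-\varphi(a)|\le1/2$. Since $\Tp f=\conj{\varphi(a)}f$, we get $\|\Tp f\|_\infty\ge\frac14\eps^{-1/2}$.

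\subsection{The exponent $r=2$.} From now on all functions are scalar. The variational Carleson theorem is known to fail for $r=2$ (see \cite{osttw}), but we need a stronger, dual statement. For $u\in L^2(\T)$ define
$$\|u\|_*=\sup\Big\{|\langle f,u\rangle|:f\in L^2(\T),\ \int_\T V_2f\,dm\le1\Big\}.$$
One-point intervals show that $V_2f\ge\|f\|_2$ everywhere, and clearly $V_2(z^kf)=V_2f$. Therefore
\begin{equation}\label{star}
\|u\|_*\le\|u\|_2,\qquad\|z^ku\|_*=\|u\|_*\quad(k\in\mathbb{Z}).
\end{equation}
We first produce inner functions whose powers are small in this norm, and then compose with them. Limani \cite{limani} follows a similar plan in the Bloch space, using inner functions with small hyperbolic derivative. Here the smallness comes from the infinite $2$-variation of the Fresnel integral.

\begin{lemma}\label{chirp}
There are finite Blaschke products $\omega_n$ such that $\lim_{n\to\infty}\|\omega_n^k\|_*=0$ for every $k\ge1$.
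\end{lemma}

\begin{proof}
For $\lambda\ge1$ let $u_\lambda(e^{ix})=e^{i\lambda^2x^2/2}$, $0\le x<2\pi$. We first show that $\|u_\lambda\|_*\to0$ as $\lambda\to\infty$. Put
$$J_j=\big[\sqrt{4\pi j},\sqrt{4\pi j+2\pi}\,\big),\qquad\alpha_j=\int_{J_j}e^{-iy^2/2}dy,\qquad\beta=\int_{-\infty}^\infty e^{-iy^2/2}dy,$$
the last integral being improper. Taking imaginary parts and substituting $s=y^2/2$, we get $|\alpha_j|\ge2/\sqrt{4\pi j+2\pi}$. Hence $\sum_j|\alpha_j|^2=\infty$. Given $\delta>0$, we can thus find a finite sum $h=\sum_jc_j1_{J_j}$ with $\sum_j|c_j|^2\le\delta^2$ and $\sum_jc_j\alpha_j=\beta$. The function
$$Q(y)=\int_{-\infty}^y(1-h(s))e^{-is^2/2}ds$$
tends to $0$ at both ends of the line, and integration by parts gives $|Q(y)|\le C_h/(1+|y|)$.

Let $f$ be a trigonometric polynomial with $\int_\T V_2f\,dm\le1$. In the $n$th term of
$$2\pi\langle f,u_\lambda\rangle=\sum_n\widehat f(n)\int_0^{2\pi}e^{inx-i\lambda^2x^2/2}dx$$
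insert $1=h(y)+(1-h(y))$, where $y=\lambda x-n/\lambda$. Since $nx-\lambda^2x^2/2=n^2/(2\lambda^2)-y^2/2$, we obtain
\begin{align*}
2\pi|\langle f,u_\lambda\rangle|\le{}&\int_0^{2\pi}\Big|\sum_nh(\lambda x-n/\lambda)\widehat f(n)e^{inx}\Big|\,dx\\
&+\frac1\lambda\sum_n|\widehat f(n)|\,\big|Q(2\pi\lambda-n/\lambda)-Q(-n/\lambda)\big|.
\end{align*}
For fixed $x$, the sets $\{n:\lambda x-n/\lambda\in J_j\}$ are disjoint intervals of integers, so the first integrand is at most $\delta\,V_2f(e^{ix})$. Also $\sum_n|Q(t-n/\lambda)|^2=O(\lambda)$ uniformly in $t\in\R$, and $\|f\|_2\le1$. So the second term is $O(\lambda^{-1/2})$, with a constant depending only on $h$. Because $V_2S_If\le V_2f$, the resulting bound extends to all $f\in L^2(\T)$ with $\int_\T V_2f\,dm\le1$. Thus $\limsup_{\lambda\to\infty}\|u_\lambda\|_*\le\delta$, and $\delta$ was arbitrary.

Now choose a Fej\'er mean $s_n$ of $u_n$, of degree $d_n$, with $\Re\langle s_n,u_n\rangle>1-1/n$. The polynomial $z^{d_n}s_n$ lies in the unit ball of $H^\infty$. By Carath\'eodory's theorem \cite[Theorem I.2.1]{garnett} it is a pointwise limit in $\D$, and hence a weak limit in $H^2$, of finite Blaschke products. One of these, $\omega_n$, satisfies $\Re\langle\omega_n,z^{d_n}u_n\rangle>1-1/n$, that is, $\|\omega_n-z^{d_n}u_n\|_2^2<2/n$. Both functions are unimodular and $u_n^k=u_{n\sqrt k}$, so \eqref{star} gives
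\[\|\omega_n^k\|_*\le\|u_{n\sqrt k}\|_*+k\sqrt{2/n}\longrightarrow0.\qedhere\]
\end{proof}

\begin{proof}[Proof of part (ii) of Theorem \ref{main}]
Let $\Sigma$ be the set of zero-free inner functions $\theta$ with $\theta(0)=1/e$. By Hurwitz's theorem it is closed in $H^2$, so it is a non-empty complete metric space. By \eqref{star}, the sets
$$\Sigma_j=\{\theta\in\Sigma:\|1-\theta q\|_*<1/j\text{ for some }q\in H^\infty\},\qquad j\ge1,$$
are open in $\Sigma$. We shall prove that they are dense. Baire's theorem then provides $\theta\in\bigcap_j\Sigma_j$. If $f\in H^2\ominus\theta H^2$ and $\int_\T V_2f\,dm<\infty$, then for all $k\ge0$ and $q\in H^\infty$,
$$|\widehat f(k)|=|\langle f,z^k(1-\theta q)\rangle|\le\|1-\theta q\|_*\int_\T V_2f\,dm,$$
and so $f=0$, as required.

Fix $j$ and an element $\exp(-H_\mu)$ of $\Sigma$, where $\mu$ is a singular probability measure. Let $w\ge0$ be the Fej\'er mean of $\mu$ of order $d$, and let $g=H_{w\,dm}$. Then $g$ is a polynomial, $g(0)=1$ and $\Re g=w$ on $\T$. Take $\omega_n$ from Lemma \ref{chirp}. By \eqref{star} we may multiply these functions by $z^{2d+1}$, and so assume that $\omega_n(0)=0$ and $w\omega_n\in z^{d+1}H^\infty$. Define
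$$\theta_n=\exp\Big(-g-\frac{2w\omega_n}{1-\omega_n}\Big).$$
For $0<\rho\le1$ we have
$$\Re\Big(g+\frac{2\rho w\omega_n}{1-\rho\omega_n}\Big)=w\,\Re\frac{1+\rho\omega_n}{1-\rho\omega_n}\quad\text{a.e. on }\T.$$
When $\rho<1$, the function in parentheses is in $H^\infty$, so its real part is non-negative in $\D$. Letting $\rho\to1$ shows that $|\theta_n|\le1$ in $\D$. The case $\rho=1$ shows that $|\theta_n|=1$ a.e. on $\T$. Thus $\theta_n\in\Sigma$, and its Taylor coefficients up to order $d$ are those of $e^{-g}$.

We claim that $\|\theta_ne^g-1\|_*\to0$. On $\T$ we have $\theta_n(\z)e^{g(\z)}=\Psi(\z,\omega_n(\z))$, where
$$\Psi(\z,\xi)=\exp\Big(-\frac{2w(\z)\xi}{1-\xi}\Big),\qquad|\xi|\le1,\ \xi\ne1.$$
This function is bounded by $e^{\|w\|_\infty}$. For $|\xi|<1$ it has an expansion $1+\sum_{k\ge1}\psi_k(\z)\xi^k$. Each $\psi_k$ is a polynomial in $w$, hence a trigonometric polynomial, and $|\psi_k|\le e^{\|w\|_\infty}$. For $\rho<1$ put $D_\rho(\xi)=\max_{\z\in\T}|\Psi(\z,\xi)-\Psi(\z,\rho\xi)|$. An inner function vanishing at the origin preserves $m$, so $\|D_\rho\circ\omega_n\|_2=\|D_\rho\|_2$ and
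$$\|\theta_ne^g-1\|_*\le\|D_\rho\|_2+\sum_{k\ge1}\rho^k\|\psi_k\omega_n^k\|_*.$$
For fixed $\rho$, the sum tends to $0$ as $n\to\infty$, by \eqref{star}, Lemma \ref{chirp} and dominated convergence. As $\rho\to1$, the functions $D_\rho$ tend to $0$ boundedly on $\T\setminus\{1\}$. This proves the claim.

For every $d$ we have now found an element of $\Sigma_j$ whose Taylor coefficients up to order $d$ are those of $e^{-g}$. As $d\to\infty$, $g$ tends to $H_\mu$ locally uniformly. So these elements converge to $\exp(-H_\mu)$ weakly in $H^2$, and then in norm, since all the functions involved are inner. Hence $\Sigma_j$ is dense in $\Sigma$.
\end{proof}

\end{document}
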